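# One rectangle inequality gives both tight bounds on the cost of approximate equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Jiang (2026) determined how far the social cost of an ε-approximate equilibrium can lie below or above that of an exact equilibrium, in nonatomic congestion games with polynomial latencies. They prove the lower bound with Jensen's inequality and the three-regime upper bound with a separate Lagrangian duality argument. We show that the two bounds are one statement, read with the two flows exchanged. We prove that statement using a tangent line and a difference of squares, and show that it is sharp with a single family of games. The same exchange gives both of their series-parallel bounds from one path argument. All proofs are self-contained.

## 1. The theorem, and what is new

### Setting

A nonatomic congestion game has finitely many resources $e$ and finitely many populations. Each population has a demand and a set of strategies, which are sets of resources. A *flow* $x$ splits each demand among the strategies of its population and induces loads $x_e$. The latency of a strategy is the sum of $\ell_e(x_e)$ over its resources. Unless stated otherwise, each $\ell_e$ is a polynomial of degree at most $d$, where $d\ge1$, with nonnegative coefficients.

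A flow is an *$\varepsilon$-NE* if every used strategy has latency at most $1+\varepsilon$ times the least latency available to its population. A *Nash flow* is a $0$-NE. Write
$$C_x(y)=\sum_e y_e\,\ell_e(x_e),\qquad C(x)=C_x(x).$$
Thus $C(x)$ is the social cost of $x$.

### The theorem of Cheng and Jiang

The statement uses the following notation from [1]:
$$\mu_d(z)=z\bigl(1-(1-z)^{1/d}\bigr),\qquad \lambda_d(z)=\frac{z}{1+z}\bigl(1-(1+z)^{-1/d}\bigr).$$
These functions increase on $[0,1]$ and $[0,\infty)$ respectively, being products of increasing nonnegative functions. Let $\rho_d(\varepsilon)\in[0,1)$ be the root of $\mu_d(\rho)=\varepsilon(1-\rho)$, and put
$$c_d=\frac{d}{(d+1)^{(d+1)/d}},\qquad \varepsilon_1=\frac{\lambda_d(d)}{1-\lambda_d(d)},\qquad \varepsilon_2=(d+1)^{1/d}-1 .$$

**Theorem 1** (Cheng and Jiang [1]). *Let $f$ be a Nash flow with $C(f)>0$, and let $f'$ be an $\varepsilon$-NE, where $\varepsilon\ge0$.*

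**(A)** *If $\tau\ge0$ and $C_{f'}(f)\ge(1-\tau)C(f)$, which always holds for $\tau=1$, then*
$$\frac{C(f')}{C(f)}\ge 1-\theta+\mu_d(\theta),\qquad \theta=\min\Bigl\{\tau,\ \rho_d(\varepsilon),\ \frac d{d+1}\Bigr\}.$$

**(B)** *In the other direction,*
$$\frac{C(f')}{C(f)}\le\begin{cases}1+\lambda_d^{-1}\bigl(\frac{\varepsilon}{1+\varepsilon}\bigr), & 0\le\varepsilon\le\varepsilon_1,\\[3pt] \bigl(\frac1{1+\varepsilon}-c_d\bigr)^{-1}, & \varepsilon_1\le\varepsilon\le\varepsilon_2,\\[3pt] (1+\varepsilon)^{d+1}, & \varepsilon\ge\varepsilon_2.\end{cases}$$

**(C)** *For single-commodity routing on a series-parallel network whose source–sink paths have at most $h$ edges, (A) holds with $\tau=h\varepsilon/(1+h\varepsilon)$. On such networks, even for arbitrary nonnegative nondecreasing latencies,*
$$\frac1{1+h\varepsilon}\le \frac{C(f')}{C(f)}\le1+\varepsilon .$$

*Bound (A) with $\tau=1$ and bound (B) are best possible for every $d$ and $\varepsilon$.*

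Parts (A) and (B) are Theorems 3.2 and 4.2 of [1]. The sharpness of (C) is stated and proved in Section 5.

### Previous results and proofs

The case $\theta=d/(d+1)$ of (A) is Roughgarden's price-of-anarchy bound [7]. The last two regimes of (B) follow from Christodoulou, Koutsoupias and Spirakis [2], as Takalloo and Kwon [8] observed. The bound $1+\varepsilon$ in (C) is due to Kleer and Schäfer [5].

For the rest, the only proofs I know are those of [1]:

- For (A), they isolate the resources whose load falls, prove that $\mu_d$ is convex, apply Jensen's inequality, and minimize the resulting function.
- For (B), they dualize an optimization problem parametrized by the cost ratio and reduce its constraints to degrees $0$ and $d$. They optimize one family of dual solutions, then construct and verify a second family whose use depends on the bound from the first.
- For (C), they use two inductions over the network, one of which tracks an accumulating error.

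### What is new

1. **One proof for (A) and (B).** We let both flows be approximate equilibria, with tolerances $\delta$ and $\gamma$. Theorem 3 gives the sharp bound for every pair $(\delta,\gamma)$, which appears to be new when both are positive. Part (A) is the case $(0,\varepsilon)$, and all of (B) is the case $(\varepsilon,0)$.
2. **An elementary core.** Theorem 3 follows by summing one inequality over the resources (Lemma 2). In factored form, that inequality reduces to $(m+z)(m-z)\le m^2$. The proof needs no Jensen step, no optimization problem, and no reduction to extreme degrees.
3. **Fewer constructions.** One family of games shows sharpness in every regime of (A) and (B). One inequality between shortest-path latencies gives all of (C).

The idea of bounding the area of a rectangle comes from the price-of-anarchy proof of Correa, Schulz and Stier-Moses [3]. Here we move the corner of their rectangle.

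## 2. The rectangle inequality

We use two standard facts. First, if $x$ is an $\varepsilon$-NE, then
$$C(x)\le(1+\varepsilon)\,C_x(y)\quad\text{for every flow } y. \tag{1}$$
Indeed, fix the latencies induced by $x$, and let $M$ be the cost of putting every population on its cheapest strategy. Then $C(x)\le(1+\varepsilon)M$ and $M\le C_x(y)$.

Second, each latency $\ell$ is nonnegative and nondecreasing, and comparing term by term gives
$$\ell(qz)\ge q^d\ell(z)\qquad(0\le q\le1,\ z\ge0). \tag{2}$$

Throughout, $u_0=(d+1)^{-1/d}$.

**Lemma 2.** *For each $u\in(0,1]$ there are $\kappa\in[0,u]$ and $\sigma\in(0,1]$, with $\kappa=0$ if $u\le u_0$ and $\sigma=1$ if $u\ge u_0$, such that all flows $x,y$ satisfy*
$$C(y)-u^{d+1}C(x)\ \ge\ \sigma\bigl[C_x(y)-u\,C(x)\bigr]+\kappa\bigl[C_y(x)-u^dC(x)\bigr]. \tag{3}$$

*Proof.* Let $s=du^{d-1}$ be the slope of $q\mapsto q^d$ at $u$, and put
$$m=\min\{u,\ (1-u^d)/s\},\qquad \kappa=u-m,\qquad \sigma=u^d+sm .$$
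The minimum is its first entry if $u\le u_0$ and its second if $u\ge u_0$. So $\kappa$ and $\sigma$ have the stated properties.

We claim that on each resource, dropping the index $e$,
$$(y-\kappa x)\bigl(\sigma\ell(x)-\ell(y)\bigr)\ \le\ (u-\kappa)(\sigma-u^d)\,x\ell(x). \tag{4}$$
Expanding (4) and summing over the resources gives (3).

The right side of (4) equals $sm^2x\ell(x)\ge0$. By monotonicity of $\ell$, the left side is nonpositive if $y\ge x$. It is also nonpositive if $y<\kappa x$, since then $\kappa>0$ and so $\sigma=1$.

Otherwise $y=qx$ with $\kappa\le q<1$. By (2), and because $q^d$ lies above its tangent at $u$, we have $\ell(y)\ge\bigl(u^d+s(q-u)\bigr)\ell(x)$. So the left side of (4) is at most
$$\bigl(m+(q-u)\bigr)\cdot s\bigl(m-(q-u)\bigr)\,x\ell(x)\ \le\ sm^2\,x\ell(x).\qquad\blacksquare$$

*The picture.* Scale so that $x=\ell(x)=1$. When positive, the left side of (4) is the area of a rectangle with upper left corner $(\kappa,\sigma)$ and opposite corner on the graph of $\ell$. This rectangle lies in the right triangle cut off by the tangent line. The largest such rectangle in the triangle reaches the midpoint of the hypotenuse. We chose $(\kappa,\sigma)$ on the boundary of the unit square so that this midpoint is $(u,u^d)$.

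## 3. Comparing two approximate equilibria

Fix $\delta,\gamma\ge0$ and put
$$\alpha=\frac1{1+\delta},\qquad \beta=1+\gamma,\qquad F(t)=\alpha-t+t^{d+1}.$$
On $(0,\alpha]$, the function $F(t)/t^d=\alpha+(\alpha-t)(t^{-d}-1)$ decreases strictly from $\infty$ to $\alpha$. Hence there is a unique $v\in(0,\alpha]$ with $F(v)=\beta v^d$, and
$$F(t)\le\beta t^d\quad\text{for } v\le t\le\alpha. \tag{5}$$

**Theorem 3.** *Let $x$ be a $\delta$-NE and $y$ a $\gamma$-NE. Let $w\in[0,\alpha]$ satisfy $C_y(x)\ge w^dC(x)$; the value $w=0$ always does. Then*
$$C(y)\ge F(u)\,C(x),\qquad\text{where } u=\min\bigl\{\alpha,\ \max\{u_0,v,w\}\bigr\}.$$
*For $w=0$, the constant $F(u)$ is best possible for all $d,\delta,\gamma$.*

*Proof of the bound.* Let $\Delta=C(y)-F(u)C(x)$, and apply Lemma 2 at $u$. By (1), $C_x(y)\ge\alpha C(x)$. Also $\sigma(\alpha-u)=\alpha-u$, because $u=\alpha$ or $u\ge u_0$. So (3) gives
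$$\Delta\ \ge\ \kappa\bigl[C_y(x)-u^dC(x)\bigr].$$
If $u\le u_0$, then $\kappa=0$. If $u=w$, the bracket is nonnegative. In both cases $\Delta\ge0$.

Otherwise $u=v$. By (1) and $F(v)=\beta v^d$, the bracket is at least $\Delta/\beta$. Thus $(1-\kappa/\beta)\Delta\ge0$. Since $\kappa\le\alpha$, this gives $\Delta\ge0$ unless $\alpha=\beta=1$.

That last case is the classical one of two Nash flows, and $u=1$. Here (1) gives $\sum_e(y_e-x_e)(\ell_e(y_e)-\ell_e(x_e))\le0$. Every term is nonnegative, so $\ell_e(y_e)=\ell_e(x_e)$ for all $e$, and the bracket is zero. $\blacksquare$

*Proof of sharpness.* Take a rational $t=k/n\in[v,\alpha]$. The game has one population of demand $1$. There are $n$ resources with latency $z^d/n$ and one extra resource with constant latency $\alpha-t$. The *long* strategy consists of all $n$ variable resources. A *short* strategy consists of any $k$ of them together with the extra resource.

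Let $x$ use only the long strategy, and let $y$ be uniform on the short ones. The variable resources have load $1$ under $x$ and load $t$ under $y$, so the latencies are as follows.

| | long | short |
|---|---|---|
| under $x$ | $1$ | $\alpha$ |
| under $y$ | $t^d$ | $F(t)$ |

Thus $x$ is a $\delta$-NE of cost $1$. By (5), $y$ is a $\gamma$-NE, and its cost is $F(t)$. Now let $t\to u$. This is possible because $u\in[v,\alpha]$, and either $v<\alpha$ or $v=\alpha=1$. $\blacksquare$

This game is a one-population variant of the cyclic examples in [2] and [1].

## 4. Parts (A) and (B)

Only a change of notation remains.

**Part (A).** Apply Theorem 3 with $(x,y)=(f,f')$, $(\delta,\gamma)=(0,\varepsilon)$ and $w^d=\max\{0,1-\tau\}$. Writing $z=1-t^d$, we have
$$F(t)=1-tz=1-z+\mu_d(z).$$
So $F(v)=(1+\varepsilon)v^d$ says that $1-v^d=\rho_d(\varepsilon)$. Also $1-u_0^d=d/(d+1)$. Hence $1-u^d=\theta$ and $F(u)=1-\theta+\mu_d(\theta)$. $\blacksquare$

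**Part (B).** Apply Theorem 3 with $(x,y)=(f',f)$, $(\delta,\gamma)=(\varepsilon,0)$ and $w=0$. It gives $C(f')/C(f)\le1/F(u)$. The equation $F(v)=v^d$ says that
$$\frac{\varepsilon}{1+\varepsilon}=(1-v^d)(1-v)=\lambda_d(v^{-d}-1).$$
So $v\ge u_0$ exactly when $\varepsilon\le\varepsilon_1$. Also $\alpha\le u_0$ exactly when $\varepsilon\ge\varepsilon_2$. The three regimes are therefore the three possible values of $u$.

| range | $u$ | $F(u)$ | $1/F(u)$ |
|---|---|---|---|
| $\varepsilon\le\varepsilon_1$ | $v$ | $v^d$ | $1+\lambda_d^{-1}\bigl(\frac{\varepsilon}{1+\varepsilon}\bigr)$ |
| $\varepsilon_1\le\varepsilon\le\varepsilon_2$ | $u_0$ | $\alpha-c_d$ | $\bigl(\frac1{1+\varepsilon}-c_d\bigr)^{-1}$ |
| $\varepsilon\ge\varepsilon_2$ | $\alpha$ | $\alpha^{d+1}$ | $(1+\varepsilon)^{d+1}$ |

This proves (B). The sharpness of (B), and of (A) with $\tau=1$, is that of Theorem 3. $\blacksquare$

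## 5. Part (C): series-parallel networks

A series-parallel network is built from single directed edges by series and parallel composition. We need the following known fact (Milchtaich [6, Lemma 2]), which is also used in [5].

*If the value of a flow $y$ is positive and at least the value of a flow $x$, then some source–sink path has $y_e>0$ and $y_e\ge x_e$ on all its edges.*

The proof is by induction, and a single edge is immediate. In a series composition, concatenate the paths for the two parts. In a parallel composition, some part satisfies the hypothesis. Otherwise $y$ would have smaller value than $x$ on every part it uses, and hence overall.

Fix a demand $r>0$, and let $L_x$ be the shortest source–sink latency under $x$.

**Lemma 4.** *Suppose the latencies are nonnegative and nondecreasing, and every source–sink path has at most $h$ edges. If $y$ is an $\varepsilon$-NE and $x$ is any flow, then $L_x\le(1+h\varepsilon)L_y$.*

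*Proof.* Let $\pi(a)$ be the distance from the source to vertex $a$ under $y$. Give each edge $e=(a,b)$ the *slack* $\pi(a)+\ell_e(y_e)-\pi(b)\ge0$. The latency of a source–sink path under $y$ is $L_y$ plus the sum of its slacks. An edge with $y_e>0$ lies on a used path, so its slack is at most $\varepsilon L_y$. For the path $P$ given by the fact above,
$$L_x\le\sum_{e\in P}\ell_e(x_e)\le\sum_{e\in P}\ell_e(y_e)\le L_y+h\varepsilon L_y.\qquad\blacksquare$$

**Proof of (C).** Apply Lemma 4 to $(f,f')$, and then to $(f',f)$ with tolerance $0$. This gives
$$L_{f'}\le L_f\le(1+h\varepsilon)L_{f'}.$$
Now $C(f)=rL_f$. Both $C_{f'}(f)$ and $C(f')$ are at least $rL_{f'}\ge C(f)/(1+h\varepsilon)$, which gives the stated $\tau$ and the lower bound. Finally, $C(f')\le(1+\varepsilon)rL_{f'}\le(1+\varepsilon)C(f)$. $\blacksquare$

**Sharpness of (C).** We use the networks of [1], with $\varepsilon>0$. Two parallel edges with constant latencies $1$ and $1+\varepsilon$ attain the upper bound.

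For the lower bounds, take unit demand and join in series $h$ pairs of parallel edges with latencies $z^d$ and $1$. The Nash flow avoids the constant edges and costs $h$. Let $F$ and $v$ be as in the proof of (A), so that (5) reads
$$(1-t)(1-t^d)\le\varepsilon t^d\quad\text{for } v\le t\le1. \tag{6}$$

Choose $t\in(0,1)$ and an integer $k$ with $h(1-t)\le k\le h$. Spread $h(1-t)/k$ units uniformly over the paths with exactly $k$ constant edges, and send the rest along the path with none. Every variable edge has load $t$, so the cost ratio is $F(t)$. The shortest latency is $ht^d$, and the flow is an $\varepsilon$-NE provided that
$$k(1-t^d)\le\varepsilon h\,t^d. \tag{7}$$

- **Fixed depth.** Suppose $\theta=h\varepsilon/(1+h\varepsilon)$. Take $k=1$ and $t=(1+h\varepsilon)^{-1/d}$, so that (7) is an equality. Since $\theta\le\rho_d(\varepsilon)$, we have $t\ge v$, and (6) gives the required $h(1-t)\le1$. The bound $1-\theta+\mu_d(\theta)$ is attained.
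- **The other values of $\theta$.** As in [1], the depth is now chosen as part of the construction. Take a rational $t=1-k/h\in[v,1)$, so that (7) is (6), and let $t\to\max\{u_0,v\}$.
- **Arbitrary latencies.** Take $k=1$ and $t=(1+h\varepsilon)^{-1/d}$, and let $d\to\infty$. Then $t\to1$, so eventually $h(1-t)\le1$, and $F(t)\to1/(1+h\varepsilon)$.

## 6. Remarks

**Relation to earlier inequalities.** At $u=u_0$, inequality (4) is the classical bound $y(\ell(x)-\ell(y))\le c_d\,x\ell(x)$ of [7, 3]. For $u<u_0$ it is a weighted version of the kind used in [2, 4].

For $u>u_0$, inequality (3) is implicit in [1] twice. It is the tangent-line form of their Jensen estimate for (A). With the flows exchanged, it is also the dual solution they compute for the first regime of (B), with $\kappa$ as their multiplier $A$. The simplification comes from recognizing these as one inequality and proving it directly in the factored form (4).

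**Small tolerances.** The equation for $v$ is $(1-v)(1-v^d)=1-\alpha+\gamma v^d$. For $w=0$ and small $\delta+\gamma$ we have $u=v$, so the sharp constant is
$$F(u)=\beta v^d=1-\sqrt{d(\delta+\gamma)}+O_d(\delta+\gamma).$$
This contains both estimates $1\pm\sqrt{d\varepsilon}+O_d(\varepsilon)$ of [1]. Chaining (A) and (B) through a Nash flow would give only $1-\sqrt{d\delta}-\sqrt{d\gamma}$ to leading order.

**Braess graphs.** For $t=k/(k+1)$, the latency table of Section 3 is also realized by a single-commodity network whose paths have three edges. Put $p(z)=(kz)^d/(k+1)$.

- For $0\le i\le k$, take a path $\text{source}\to a_i\to b_{i+1}\to\text{sink}$ with edge latencies $i\,p(z)$, $\alpha-t$ and $(k-i)\,p(z)$. These $k+1$ paths play the role of the short strategies.
- For $1\le i\le k$, add an edge $a_i\to b_i$ of latency $0$. The $k$ new paths play the role of the long strategy.

The uniform flows on the two kinds of path give exactly that table. Taking $k$ large and choosing $\varepsilon$ so that $v=t$ recovers both Braess-graph examples of [1].

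**More general latencies.** Lemma 2 and the bound in Theorem 3 use only nonnegativity, monotonicity and (2). They therefore hold for every real $d\ge1$ and all latencies with these three properties.
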